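\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[A short proof for random series--parallel graphs]
{Logarithmic speeds on random series--parallel graphs:
a short proof of the near-critical asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_n(p)$ and $R_n(p)$ be the distance and the effective resistance across
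the random series--parallel graph of depth $n$ with series probability $p$.
Ding, He, Liang, and Zheng (2026) showed that both have deterministic
logarithmic speeds, related these speeds to the growth of the first moments,
and proved that the resistance speed at $p=\frac12+\delta$ is asymptotic to
$2\zeta(3)^{1/3}\lambda_*\delta^{2/3}$, where $\lambda_*$ is the solvability
threshold of a singular boundary-value problem. We give a short,
self-contained proof of all three results. Both near-critical bounds come
from a single test-function inequality, applied to a solution of the
differential equation minus a small constant. This removes the asymptotic
analysis at the singular endpoints, and the existence of the threshold
follows from the same two bounds.
\end{abstract}
\maketitle

\section{Introduction}

When a random recursion mixes an operation that increases its inputs with one
that decreases them, there is often a parameter at which neither prevails.
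Moving the parameter slightly produces a drift, and one would like to know
how large that drift is.

A basic example is the series--parallel graph of Hambly and Jordan~\cite{HJ}.
It grows from one edge by repeatedly doubling all edges, each in series with
probability $p$ and in parallel otherwise. Hambly and Jordan showed that the
distance $D_n(p)$ and the effective resistance $R_n(p)$ across the graph
both undergo a phase transition at $p=\frac12$. Two quantitative questions
follow.
\begin{enumerate}
\item Do these quantities have deterministic exponential rates, and do their
expectations have the same rates?
\item How fast do the rates vanish as $p\to\frac12$?
\end{enumerate}

For the expected distance, Chen, Derrida, Duquesne, and Shi~\cite{CDDS} showed
that the rate exists and has order $(p-\frac12)^{1/2}$ just above the critical
point. At $p=\frac12$, Auffinger and Cable~\cite{AC} found the limit law of
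$n^{-1/2}\log D_n$. The limit law of $n^{-1/3}\log R_n$, conjectured
in~\cite{Hipster}, was obtained by Chen, Duquesne, and Shi~\cite{CDS} and by
Morfe~\cite{Morfe}. Ding, He, Liang, and Zheng~\cite{DHLZ} then settled the
first question, and showed that the exponent in the second is $2/3$ for
resistance.

Most of the work in~\cite{DHLZ} goes into the last result, and much of it
concerns a singular differential equation near its endpoints. The purpose of
this paper is to prove the theorems of~\cite{DHLZ} in full without that
analysis. Only textbook results are assumed.

\subsection{Main results}

Attach independent Bernoulli($p$) variables $\xi_\alpha$ to the finite binary
words $\alpha$. The graph $\cG_0$ is one edge, labelled by the empty word, and
its two ends are the boundary vertices. To pass from $\cG_n$ to $\cG_{n+1}$,
split each edge $\alpha$ into edges $\alpha0$ and $\alpha1$, placed in series
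if $\xi_\alpha=1$ and in parallel if $\xi_\alpha=0$. Then $D_n(p)$ and $R_n(p)$
are measured between the boundary vertices of $\cG_n$, with unit lengths and
unit resistances. The following are Theorems~1.1--1.3 of~\cite{DHLZ}.

\begin{theorem}[Logarithmic speeds]\label{thm:speed}
Let $p\in[0,1]$. The sequences $n^{-1}\log D_n(p)$ and $n^{-1}\log R_n(p)$
converge, almost surely and in $L^1$, to constants $v_D(p)$ and $v_R(p)$.
If $p>\frac12$, both constants lie in $[\log(2p),\log2]$. If $p\le\frac12$, then
$v_D(p)=0$. For all $p$ one has $v_R(1-p)=-v_R(p)$, and thus $v_R(\frac12)=0$.
\end{theorem}

\begin{theorem}[First-moment logarithmic rates]\label{thm:moment}
Let $p\in[0,1]$. The sequences $n^{-1}\log\E D_n(p)$ and $n^{-1}\log\E R_n(p)$
converge, and their respective limits are
\[
 \gamma_D(p)=v_D(p),\qquad \gamma_R(p)=v_R(p)\vee\log(2p),
\]
where $\log0=-\infty$. For $p\ge\frac12$ the second limit equals $v_R(p)$.
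\end{theorem}

\begin{theorem}[Resistance speed near criticality]\label{thm:critical}
Say that $\lambda>0$ is \emph{admissible} if some
$W\in C([0,1])\cap C^1((0,1))$, positive on $(0,1)$ and vanishing at $0$
and $1$, satisfies
\begin{equation}\label{eq:ode}
 W^2W'-\lambda W+u(1-u)=0,\qquad 0<u<1.
\end{equation}
The admissible parameters form a half-line $[\lambda_*,\infty)$ with
$0<\lambda_*<\infty$. As $\delta\downarrow0$,
\begin{equation}\label{eq:main}
 v_R(\tfrac12+\delta)=-v_R(\tfrac12-\delta)
 \sim2\zeta(3)^{1/3}\lambda_*\delta^{2/3},
\end{equation}
while
\begin{equation}\label{eq:main-moment}
 \gamma_R(\tfrac12+\delta)\sim2\zeta(3)^{1/3}\lambda_*\delta^{2/3},
 \qquad \gamma_R(\tfrac12-\delta)\sim-2\delta.
\end{equation}
\end{theorem}

\subsection{Proof outline}

For Theorems~\ref{thm:speed} and~\ref{thm:moment} we give a condensed form of
the argument of~\cite[Section~3]{DHLZ}. The first moments are
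submultiplicative, and for $p>\frac12$ a drift bound and a second-moment bound
keep the logarithm close to the logarithm of the mean. The identity
$\gamma_D(\frac12)=0$, which~\cite{DHLZ} imports from~\cite{CDDS}, is proved
here by a comparison with an exponential law.

The main simplification concerns Theorem~\ref{thm:critical}. As
in~\cite{DHLZ}, we bound the speed by exhibiting a barrier: a cumulative
distribution function (CDF) that moves to the right by at most a given amount
in one step of the recursion. Lower bounds come from the duality
$p\leftrightarrow1-p$. The barriers of~\cite{DHLZ} are built from exact
solutions of \eqref{eq:ode}, and so have to be controlled where $W$ vanishes
and the equation degenerates. We avoid those points by three observations.

First, a differential inequality is enough, and the barrier may put mass at
$+\infty$. With this freedom a single statement,
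Proposition~\ref{prop:test}, covers both signs of $p-\frac12$. Its test
functions are $C^2$ on a closed interval, so the error bounds are
automatically uniform.

Second, nearly optimal test functions are obtained by subtraction. Take a
solution of \eqref{eq:ode} on a closed interval where it is at least $c>0$,
with equality only at one end, and subtract $c$. The result is smooth and
vanishes where required. A short computation shows that it satisfies the
right inequality, up to a small loss in $\lambda$.

Third, in this way every admissible $\lambda$ gives an upper bound on the
rescaled speed, and every other $\lambda>0$ gives a lower bound. Hence the
rescaled speed converges, and its limit separates the two kinds of parameter.
We need not know beforehand that there is a threshold.

\begin{remark}
The following parts of~\cite{DHLZ} are thereby dispensed with: uniqueness,
monotonicity and continuity in $\lambda$ for the singular problem, and the
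classification of its endpoint behavior (Appendix~A); the differentiable
asymptotic expansions, the tail estimates and the $C^3$ extension of a density
(Appendix~B); and the full-line barrier with its truncation (Section~4.2).
What remains is one Taylor estimate, modelled on Section~4.3 of that paper.
\end{remark}

\subsection{Further related work}

Barriers for these recursions were used before~\cite{DHLZ}
in~\cite{AC,CDDS,CDS}. Morfe~\cite{Morfe} wrote the CDF update as a
reaction--diffusion equation, computed its diffusion coefficient $2\zeta(3)$,
and pointed out the link with travelling waves. Equation \eqref{eq:ode} is the
phase-plane equation of those waves, and the existence of its threshold is
known from Engui\c{c}a, Gavioli, and Sanchez~\cite{EGS}; see also Audrito and
V\'azquez~\cite{AV}. We use the same unknown $W^3$ as~\cite{EGS,DHLZ}.
Estimating a minimal wave speed by phase-plane test functions is an idea of
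Hadeler and Rothe~\cite{HR}, and Proposition~\ref{prop:test} can be read as a
version of it for the random recursion.

\subsection{Organization and conventions}

Section~\ref{sec:prelim} sets up the recursion and the comparison argument.
Theorems~\ref{thm:speed} and~\ref{thm:moment} are proved in
Section~\ref{sec:speed}, and Theorem~\ref{thm:critical} in
Section~\ref{sec:critical}. A prime on a random variable denotes an
independent copy. A CDF is always that of a random variable with values in
$(-\infty,+\infty]$, so its limit at $+\infty$ may be less than $1$.

\subsection{AI assistance and verification}

This paper was written by an AI system. The Lean development reported
in~\cite{DHLZ} concerns the proof given there. The argument below has not been
formalized.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unified recursion}

We let $Z_n$ stand for either $D_n(p)$ or $R_n(p)$, and put $X_n=\log Z_n$ and
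$m_n=\E Z_n$. Two networks with values $x$ and $y$ have value $x+y$ in series
and $\Pi(x,y)$ in parallel, where $\Pi(x,y)=x\wedge y$ for distance and
$\Pi(x,y)=xy/(x+y)$ for resistance. In both cases
\begin{equation}\label{eq:Pi}
 \frac{xy}{x+y}\le\Pi(x,y)\le x\wedge y\le\sqrt{xy}.
\end{equation}

Let $N_n(a)$ be the distance or resistance across $\cG_n$ when the edges have
positive values $a=(a_e)$. The maps $x+y$ and $\Pi$ are nondecreasing, concave
and homogeneous of degree one. So is $N_n$, which is a composition of them.
Cutting the construction at depth $n$ gives
\begin{equation}\label{eq:refine}
 Z_n=N_n(1,\dots,1),\qquad Z_{n+r}=N_n\bigl((Z_r^e)_e\bigr),
\end{equation}
where the $Z_r^e$ are independent copies of $Z_r$, independent of $\cG_n$.
Cutting at depth one shows that $Z_{n+1}$ is distributed as $Z_n+Z_n'$ with
probability $p$, and as $\Pi(Z_n,Z_n')$ with probability $1-p$.

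\subsection{Basic structural properties}

\begin{lemma}\label{lem:basic}
The following hold for all $p\in[0,1]$.
\begin{enumerate}
\item[(a)] $|X_{n+1}-X_n|\le\log2$, and hence $|X_n|\le n\log2$.
\item[(b)] $m_{n+1}=2p\,m_n+(1-p)\E\Pi(Z_n,Z_n')\ge2p\,m_n$.
\item[(c)] $R_n(p)\le D_n(p)$, and $m_n$ is nondecreasing in $p$.
\item[(d)] The sequences $(R_n(1-p))_{n\ge0}$ and $(1/R_n(p))_{n\ge0}$ have the
same law.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $r=1$ in \eqref{eq:refine} and note that $\frac12\le Z_1^e\le2$.
For (b), take expectations in the recursion. By \eqref{eq:Pi}, the parallel
map for resistance is at most that for distance, and both are at most the
series map. With the monotone coupling of the $\xi_\alpha$ in $p$, this
gives~(c). Finally, $x\mapsto1/x$ interchanges the series and parallel rules
for resistance, so replacing every $\xi_\alpha$ by $1-\xi_\alpha$ inverts every
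$R_n$. This is (d), the duality of~\cite{HJ}.
\end{proof}

\subsection{Exact CDF operator}

Put $g_+(x,y)=\log(e^x+e^y)$ and $g_-(x,y)=\log\Pi(e^x,e^y)$. These maps extend
continuously to $(-\infty,\infty]^2$, with $g_+(x,\infty)=\infty$ and
$g_-(x,\infty)=x$. If $Y$ has CDF $F$, set
\[
 \cT_pF(x)=p\,\Pp\bigl(g_+(Y,Y')\le x\bigr)
 +(1-p)\,\Pp\bigl(g_-(Y,Y')\le x\bigr).
\]
Then $\cT_p$ sends the CDF of $X_n$ to that of $X_{n+1}$. The maps $g_\pm$ are
nondecreasing and satisfy $g_\pm(x+b,y+b)=g_\pm(x,y)+b$. Hence $\cT_p$ respects
the pointwise order of CDFs and commutes with shifts.

\begin{lemma}\label{lem:compare}
Assume that $X_n/n$ converges in probability to a constant $v$. Let $b\in\R$,
and let $F\not\equiv0$ be a CDF that vanishes on $(-\infty,0)$ and satisfies
\begin{equation}\label{eq:barrier}
 \cT_pF(x)\ge F(x-b),\qquad x\in\R.
\end{equation}
Then $v\le b$.
\end{lemma}

\begin{proof}
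Since $X_0=0$, we have $\Pp(X_0\le x)\ge F(x)$. By induction,
$\Pp(X_n\le x+nb)\ge F(x)$ for all $n$ and $x$. Fix $x$ with $F(x)>0$ and let
$n\to\infty$.
\end{proof}

To compute $\cT_p$, introduce the symmetric region
\[
 \Delta=\{(s,t)\in(0,\infty)^2:\ e^{-s}+e^{-t}>1\}.
\]
Its section at $s$ has length $-\log(1-e^{-s})=\sum_{j\ge1}e^{-js}/j$, so
\begin{equation}\label{eq:zeta}
 \iint_\Delta(s+t)\dd s\dd t
 =2\sum_{j\ge1}\frac1j\int_0^\infty se^{-js}\dd s=2\zeta(3).
\end{equation}
This length is $O(e^{-s})$ as $s\to\infty$, and $s\wedge t<\log2$ on $\Delta$.
Therefore
\begin{equation}\label{eq:A}
 A:=\iint_\Delta e^{(s+t)/2}\dd s\dd t<\infty.
\end{equation}
The next formula is a symmetric form of \cite[Lemma~2.6]{DHLZ}.

\begin{lemma}\label{lem:cdf}
Suppose that $F(x)=\int_{-\infty}^x\rho$, and let
\[
 J_\pm(x)=\iint_\Delta\rho(x\pm s)\rho(x\pm t)\dd s\dd t.
\]
For resistance,
\begin{equation}\label{eq:cdf}
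 \cT_pF-F=-(2p-1)F(1-F)+(1-p)J_+-pJ_-.
\end{equation}
For distance the same formula holds without the term $(1-p)J_+$.
\end{lemma}

\begin{proof}
We ignore null events. The event $\{g_+(Y,Y')\le x\}$ is obtained from
$\{Y\vee Y'\le x\}$ by removing its subset $\{(x-Y,x-Y')\in\Delta\}$. Its
probability is thus $F^2-J_-$. For distance, $\{g_-(Y,Y')\le x\}$ is the event
$\{Y\wedge Y'\le x\}$, of probability $2F-F^2$. For resistance one must add
the disjoint event $\{(Y-x,Y'-x)\in\Delta\}$, of probability $J_+$. Averaging
with weights $p$ and $1-p$ gives the result.
\end{proof}

\section{Proof of Theorems~\ref{thm:speed} and~\ref{thm:moment}}
\label{sec:speed}

Since $|X_n|/n\le\log2$, convergence in $L^1$ will always follow from
almost-sure convergence.

\subsection{First-moment logarithmic rate}

Jensen's inequality for the concave map $N_n$ in \eqref{eq:refine} gives
$\E[Z_{n+r}\mid\cG_n]\le m_rZ_n$. Thus $m_{n+r}\le m_nm_r$, an inequality proved
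with paths and flows in~\cite{CDDS,DHLZ,GGP}. By Fekete's lemma and
Lemma~\ref{lem:basic}(a),(b), the limit
\begin{equation}\label{eq:gamma}
 \gamma=\lim_{n\to\infty}\frac1n\log m_n
 \quad\text{exists, is finite, and}\quad
 \log(2p)\le\gamma\le\log2.
\end{equation}
As $\Pp(Z_n\ge n^2m_n)\le n^{-2}$, the Borel--Cantelli lemma gives
\begin{equation}\label{eq:limsup}
 \limsup_{n\to\infty}X_n/n\le\gamma\qquad\text{a.s.}
\end{equation}

\subsection{From the first moment to the speed}

\begin{proposition}\label{prop:super}
If $p>\frac12$, then $\sup_n\E|X_n-\log m_n|<\infty$, and $X_n/n\to\gamma$
almost surely.
\end{proposition}

Together with \eqref{eq:gamma}, this gives both theorems for $p>\frac12$.

\begin{proof}
Write $\delta=p-\frac12$. By \eqref{eq:Pi}, with $\Pi=\Pi(x,y)$,
\begin{align*}
 p\log(x+y)+(1-p)\log\Pi
 &=\tfrac12\log\bigl((x+y)\Pi\bigr)+\delta\log\frac{x+y}{\Pi}\\
 &\ge\tfrac12\log(xy)+\delta\,|\log x-\log y|.
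\end{align*}
Substitute $(Z_n,Z_n')$ for $(x,y)$ and take expectations. This yields
\begin{equation}\label{eq:width}
 \delta\,\E|X_n-X_n'|\le\E X_{n+1}-\E X_n\le\log2.
\end{equation}

Next, $\Pi^2\le xy$ implies $\E Z_{n+1}^2\le2p\,\E Z_n^2+2m_n^2$. By
Lemma~\ref{lem:basic}(b), the ratios $K_n=\E Z_n^2/m_n^2$ satisfy
$K_{n+1}\le K_n/(2p)+2$. Since $2p>1$, they are bounded by some $K$. The
Paley--Zygmund inequality gives $\Pp(Z_n'\ge m_n/2)\ge1/(4K)$. Restricting to
this event and using independence,
\[
 \E|X_n-X_n'|\ge\frac1{4K}\,\E\bigl(\log(m_n/2)-X_n\bigr)_+.
\]
By \eqref{eq:width}, $\E(\log m_n-X_n)_+$ is therefore bounded. Also
$\E(X_n-\log m_n)_+\le\E(Z_n/m_n)=1$, so the first assertion holds.

It follows that $\sum_kk^{-2}|X_{k^2}-\log m_{k^2}|$ has finite mean, and hence
$X_{k^2}/k^2\to\gamma$ almost surely. Lemma~\ref{lem:basic}(a) extends the
convergence from the squares to all $n$.
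\end{proof}

\subsection{Remaining parameter ranges}

\begin{lemma}\label{lem:distance}
If $p\le\frac12$, then $\gamma_D(p)=0$.
\end{lemma}

\begin{proof}
Let $0<\eps\le\frac12$, and let $F$ be the exponential CDF with density
$\rho(x)=\eps e^{-\eps x}$ on $[0,\infty)$. For $x\ge0$ we have
$2\eps^2F(1-F)\le2\eps\rho$ and, by \eqref{eq:A},
$J_-\le A\rho^2\le A\eps\rho$. Put $b=(A+2)\eps$. For $x\ge b$,
Lemma~\ref{lem:cdf} and the concavity of $F$ on $[0,\infty)$ give
\[
 \cT_{1/2+\eps^2}F(x)\ge F(x)-b\rho(x)\ge F(x-b).
\]
For $x<b$ we have $F(x-b)=0$, so \eqref{eq:barrier} holds on $\R$. By
Proposition~\ref{prop:super} and Lemma~\ref{lem:compare},
$\gamma_D(\frac12+\eps^2)\le b$. Now $D_n\ge1$ and Lemma~\ref{lem:basic}(c) give
$0\le\gamma_D(p)\le(A+2)\eps$. Let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed} for $p\le\frac12$]
For distance, combine $D_n\ge1$ with \eqref{eq:limsup} and
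Lemma~\ref{lem:distance}. For resistance with $p<\frac12$, duality and
Proposition~\ref{prop:super} give convergence to $-v_R(1-p)$. At $p=\frac12$,
the bound $R_n\le D_n$ gives $\limsup n^{-1}\log R_n\le0$ almost surely, and
duality turns this into $\liminf n^{-1}\log R_n\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment} for $p\le\frac12$]
We already know that $\gamma_D=v_D=0$. By \eqref{eq:gamma} and
\eqref{eq:limsup}, $\gamma_R\ge v_R\vee\log(2p)$. Suppose that $\gamma_R>v_R$.
Then $S_n=(R_n/m_n)^{1/2}$ tends to $0$ almost surely. Since $\E S_n^2=1$,
uniform integrability gives $\E S_n\to0$. By Lemma~\ref{lem:basic}(b) and
\eqref{eq:Pi},
\[
 m_{n+1}/m_n\le2p+(\E S_n)^2\longrightarrow2p,
\]
so $\gamma_R\le\log(2p)$. Thus $\gamma_R=v_R\vee\log(2p)$ in every case. At
$p=\frac12$ both terms of the maximum are zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}

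Only resistance is considered from now on. We state the test-function
inequality, deduce the two bounds and the theorem from it, and prove it last.

\subsection{Preliminaries}

Put $f(u)=u(1-u)$. For a positive function $W$, set
\[
 \cL W=WW'+\frac fW,
\]
so that \eqref{eq:ode} reads $\cL W=\lambda$. Let $\underline\lambda$ and
$\overline\lambda$ be the lower and upper limits of
\[
 \frac{v_R(\frac12+\delta)}{2\zeta(3)^{1/3}\delta^{2/3}}
 \qquad\text{as }\delta\downarrow0.
\]

\begin{proposition}\label{prop:test}
Let $\sigma\in\{-1,1\}$, $\theta\in(0,1]$ and $\mu\in\R$. Suppose that
$w\in C^2([0,\theta])$ satisfies $w(\theta)=0$ and
\begin{equation}\label{eq:test}
 w>0,\qquad \sigma\frac fw-ww'\le\mu\qquad\text{on }[0,\theta).
\end{equation}
Then $v_R(\frac12+\sigma\delta)\le2\zeta(3)^{1/3}\mu\,\delta^{2/3}+O(\delta)$ as
$\delta\downarrow0$.
\end{proposition}

We use this in two ways. If $V\in C^2([0,1])$ vanishes at $0$ and is positive
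elsewhere, the choice $\sigma=\theta=1$, $w(u)=V(1-u)$ gives
\begin{equation}\label{eq:U}
 \overline\lambda\le\sup_{(0,1]}\cL V.
\end{equation}
If $V\in C^2([0,\theta])$ vanishes at $\theta$ and is positive elsewhere, the
choice $\sigma=-1$, $w=V$ and the identity
$v_R(\frac12-\delta)=-v_R(\frac12+\delta)$ give
\begin{equation}\label{eq:L}
 \underline\lambda\ge\inf_{[0,\theta)}\cL V.
\end{equation}
The function $V(u)=u$ has $\cL V=1$. By \eqref{eq:U} and
Theorem~\ref{thm:speed},
\begin{equation}\label{eq:finite}
 0\le\underline\lambda\le\overline\lambda\le1.
\end{equation}

We also need solutions of \eqref{eq:ode}. With $y=W^3$, that equation and the
condition $W(1)=0$ become
\begin{equation}\label{eq:y}
 y(u)=3\int_u^1\bigl(f(z)-\lambda y(z)^{1/3}\bigr)\dd z,\qquad 0\le u\le1,
\end{equation}
where the cube root is the real one.

\begin{lemma}\label{lem:y}
For each $\lambda\ge0$, equation \eqref{eq:y} has a continuous solution, and
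every continuous solution satisfies $0<y\le\frac12$ on $(0,1)$. Consequently,
$\lambda>0$ is admissible if and only if some solution has $y(0)=0$.
\end{lemma}

\begin{proof}
The equation says that $y'=3\lambda y^{1/3}-3f$ and $y(1)=0$. The right-hand
side is continuous and grows sublinearly in $y$, so Peano's theorem gives a
solution on all of $[0,1]$. Any solution has $y'<0$ at each point of $(0,1)$
where $y\le0$. If $u_0$ were such a point, the minimum of $y$ over $[u_0,1]$
would be negative and attained in the interior, where $y'=0$. This is
impossible, so $y>0$ on $(0,1)$. Then $y\le3\int_0^1f=\frac12$. The last claim
follows by taking $W=y^{1/3}$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
If $\lambda$ is admissible, then $\overline\lambda\le\lambda$.
\end{lemma}

\begin{proof}
Let $W$ be as in the definition of admissibility. Fix $\tau>0$, put
$c=\tau^2$, and let $U$ solve the nonsingular initial-value problem
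\[
 \cL U=\lambda+\tau,\qquad U(0)=c.
\]
Initially $U>W$. As long as $U$ exists and this inequality persists,
\[
 (U^2-W^2)'=2\tau+2f\Bigl(\frac1W-\frac1U\Bigr)\ge2\tau,
\]
and so
\begin{equation}\label{eq:gap}
 U(u)^2\ge W(u)^2+c^2+2\tau u.
\end{equation}
Hence $U$ never meets $W$, and $U\ge c$. Since also
$(U^2)'\le2(\lambda+\tau)$, the solution stays in a compact subset of
$(0,\infty)$. It therefore exists, is smooth, and satisfies \eqref{eq:gap} on
all of $[0,1]$.

Set $V=U-c$. Then $V(0)=0$, and on $(0,1]$ we have $V>0$ and
\[
 2UV\ge U^2-c^2\ge2\tau u\ge2\tau f.
\]
Using $UU'=\lambda+\tau-f/U$ and $U^2-V^2\le2cU$, we obtain
\[
 \cL V=\frac VU(\lambda+\tau)+f\,\frac{U^2-V^2}{U^2V}
 \le\lambda+\tau+\frac{2cf}{UV}\le\lambda+3\tau.
\]
Apply \eqref{eq:U} and let $\tau\downarrow0$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
If $\lambda>0$ is not admissible, then $\underline\lambda\ge\lambda$.
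\end{lemma}

\begin{proof}
Let $W=y^{1/3}$, with $y$ from Lemma~\ref{lem:y}. Then $W(1)=0$, and $W(0)>0$
because $\lambda$ is not admissible. Thus $W$ is a positive, hence smooth,
solution of $W^2W'=\lambda W-f$ on $[0,1)$.

We claim that $W'\le0$ on $[\frac12,1)$. If $W'(u_0)>0$ at some $u_0\ge\frac12$,
then $W$ attains its maximum over $[u_0,1]$ at an interior point $u_1$. But
then
\[
 \lambda W(u_1)=f(u_1)<f(u_0)<\lambda W(u_0),
\]
a contradiction. In particular, $B=\sup_{[0,1)}W'$ is finite.

For $0<c<W(0)$, let $\theta\in(0,1)$ be the first point at which $W=c$, and set
$V=W-c$ on $[0,\theta]$. On $[0,\theta)$ we have $0<V<W$, so
\[
 \cL V\ge\cL W-cW'\ge\lambda-cB.
\]
Apply \eqref{eq:L} and let $c\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, no positive number lies strictly
between $\underline\lambda$ and $\overline\lambda$. By \eqref{eq:finite}, they
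have a common value $\lambda_*\in[0,1]$. The same lemmas show that every
$\lambda>\lambda_*$ is admissible and that no $\lambda<\lambda_*$ is.

Take $\lambda_k=\lambda_*+1/k$ and corresponding solutions $y_k$ of
\eqref{eq:y} with $y_k(0)=0$. Since $0\le y_k\le\frac12$, they are uniformly
Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly
to a solution $y$ of \eqref{eq:y} with parameter $\lambda_*$ and $y(0)=0$.
Setting $u=0$ in \eqref{eq:y} gives $\lambda_*\int_0^1y^{1/3}=\frac16$. Hence
$\lambda_*>0$, and $\lambda_*$ is admissible by Lemma~\ref{lem:y}. This proves
the first assertion and \eqref{eq:main}.

Finally, \eqref{eq:main} implies $v_R(\frac12-\delta)<\log(1-2\delta)$ for small
$\delta>0$. So \eqref{eq:main-moment} follows from Theorem~\ref{thm:moment}.
\end{proof}

\subsection{The test-function inequality}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
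Define $\eps>0$ by $\delta=\zeta(3)\eps^3$, and let $p=\frac12+\sigma\delta$.
Throughout, $\eps$ is small. Constants depend only on $w$ and $\mu$, and $C$
may increase from one occurrence to the next. Choose $M$ such that
$w\le M$, $|w'|\le M$ and $|ww''|\le M^2$ on $[0,\theta]$.

\medskip\noindent\emph{Step 1: Construct the barrier.}
Let $F=0$ on $(-\infty,0]$, and let $F$ solve $F'=\eps w(F)$ on $[0,\infty)$.
Since $w$ is Lipschitz and $w(\theta)=0$, the solution exists for all $x\ge0$,
increases, and stays below $\theta$. Thus $F$ is a CDF. Its density $\rho$ is
zero on $(-\infty,0)$, while on $[0,\infty)$
\begin{equation}\label{eq:rho}
 \rho=\eps w(F)>0,\qquad(\log\rho)'=\eps w'(F),\qquad
 (\log\rho)''=\eps^2w(F)w''(F).
\end{equation}

\medskip\noindent\emph{Step 2: Estimate $\cT_pF$ on $[0,\infty)$.}
Fix $x\ge0$ and put $u=F(x)$. For $(s,t)\in\Delta$, set $k=M\eps(s+t)$ and
\[
 Q(z)=\frac{\rho(x+zs)\,\rho(x+zt)}{\rho(x)^2},\qquad -1\le z\le1.
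\]
Let $I\supseteq[0,1]$ be the interval of those $z\in[-1,1]$ for which $x+zs$
and $x+zt$ are both nonnegative. On $I$, \eqref{eq:rho} gives
$|(\log Q)'|\le k$ and $|(\log Q)''|\le k^2$. As $Q(0)=1$, it follows that
$|Q''|\le2k^2e^k$ on $I$. By Taylor's theorem,
\begin{align*}
 Q(1)&\ge1+\eps(s+t)w'(u)-k^2e^k,\\
 Q(-1)&\le1-\eps(s+t)w'(u)+k^2e^k,
\end{align*}
the second provided that $-1\in I$. If $-1\notin I$, the second inequality
still holds, because then $Q(-1)=0\le1-k+k^2$. Consequently,
\[
 (1-p)Q(1)-pQ(-1)\ge\eps(s+t)w'(u)-2\delta-k^2e^k.
\]
Once $M\eps\le\frac14$, we have $2\delta+k^2e^k\le C\eps^2e^{(s+t)/2}$.
Integrating over $\Delta$ and using \eqref{eq:zeta} and \eqref{eq:A}, we get
\[
 (1-p)J_+(x)-pJ_-(x)\ge\bigl(2\zeta(3)\eps w'(u)-C\eps^2\bigr)\rho(x)^2.
\]
Insert this in \eqref{eq:cdf}, where $2p-1=2\sigma\zeta(3)\eps^3$ and
$\rho(x)=\eps w(u)\le M\eps$. By \eqref{eq:test}, there is a constant $C_0$ such
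that
\begin{equation}\label{eq:step}
\begin{aligned}
 \frac{\cT_pF(x)-F(x)}{\rho(x)}
 &\ge-2\zeta(3)\eps^2\Bigl(\sigma\frac fw-ww'\Bigr)(u)-C_0\eps^3\\
 &\ge-2\zeta(3)\mu\eps^2-C_0\eps^3.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: Verify \eqref{eq:barrier}.}
Take $b=2\zeta(3)\mu\eps^2+(C_0+1)\eps^3$, which may have either sign. If
$x\le b$, then $F(x-b)=0$ and \eqref{eq:barrier} is clear.

Suppose that $x>b$ and $x\ge0$. Between $x-b$ and $x$, \eqref{eq:rho} gives
$|\rho'|\le C\eps\rho(x)$. Since $|b|\le C\eps^2$, Taylor's theorem and
\eqref{eq:step} yield
\[
 F(x-b)\le F(x)-(b-C\eps^5)\rho(x)
 \le F(x)-(b-\eps^3)\rho(x)\le\cT_pF(x).
\]

Suppose finally that $b<x<0$. Then $F(x-b)\le M\eps|b|\le C\eps^3$. On the other
hand, if $Y,Y'\le\frac12$, then $g_-(Y,Y')\le\frac12-\log2<b$, because
$\log2>\frac12$ and $b\to0$. Hence
\[
 \cT_pF(x)\ge(1-p)F(\tfrac12)^2\sim\tfrac18w(0)^2\eps^2,
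\]
and this exceeds $C\eps^3$ for small $\eps$, since $w(0)>0$.

Thus \eqref{eq:barrier} holds on $\R$. By Theorem~\ref{thm:speed} and
Lemma~\ref{lem:compare},
\[
 v_R(p)\le b=2\zeta(3)^{1/3}\mu\,\delta^{2/3}+O(\delta).\qedhere
\]
\end{proof}

\begin{remark}
The test functions built in Lemmas~\ref{lem:upper} and~\ref{lem:lower} show
that \eqref{eq:U} and \eqref{eq:L} are both sharp. With $V$ ranging over the
respective classes, this gives two formulas of Hadeler--Rothe type:
\[
 \lambda_*=\inf_V\,\sup_{(0,1]}\cL V=\sup_{\theta,V}\,\inf_{[0,\theta)}\cL V.
\]
\end{remark}

\end{document}
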